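# A short proof of the Tukey characterization of strong P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Dobrinen and Özalp proved that an ultrafilter on $\omega$ is a strong P-point if and only if it is not Tukey above $\omega^\omega$. Their proof uses a canonization theorem for monotone maps, Mathias forcing, and earlier characterizations of strong P-points. We prove the theorem directly from the definitions, using only compactness of the Cantor space. We also prove the full five-part form of their theorem without quoting any earlier characterization.

## 1. Introduction

Identify $\mathcal P(\omega)$ with the Cantor space and $n$ with $\{0,\dots,n-1\}$. An ultrafilter $U$ on $\omega$ is a *P-point* if for all $A_0,A_1,\ldots\in U$ there is $B\in U$ with every $B\setminus A_i$ finite. It is a *strong P-point* (Laflamme [8]; see also [2]) if for every sequence of nonempty compact sets $\mathcal C_n\subseteq U$ there is a partition of $\omega$ into consecutive finite intervals $I_0,I_1,\dots$ such that
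$$
\bigcup_n (X_n\cap I_n)\in U\qquad\text{whenever } X_n\in\mathcal C_n \text{ for all } n. \tag{1}
$$
Taking $\mathcal C_n=\{A_0\cap\dots\cap A_n\}$ shows that strong P-points are P-points.

For directed sets, $P\ge_T Q$ means that some map $P\to Q$ sends cofinal sets to cofinal sets. Ultrafilters are ordered by $\supseteq$, and $\omega^\omega$ is ordered pointwise. The main theorem of Benhamou, Dobrinen and Özalp [1] is the following.

**Theorem 1.** *An ultrafilter $U$ on $\omega$ is a strong P-point if and only if $U\not\ge_T\omega^\omega$.*

Its full form is [1, Theorem 2.5]. The additional terms are defined in Section 3.

**Theorem 2.** *For a nonprincipal ultrafilter $U$ on $\omega$, the following are equivalent.*

- (i) *$U$ is a P-point and $U\cdot U>_T U$.*
- (ii) *$U\not\ge_T\omega^\omega$.*
- (iii) *$U$ is Canjar, that is, the Mathias forcing $\mathbb M_U$ adds no dominating real.*
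- (iv) *$U$ is a strong P-point.*
- (v) *$U^{<\omega}$ is a $P^+$-filter.*

**Previous work.** Property (iii) goes back to Canjar [3]. Hrušák and Minami [7] proved (iii)⇔(v), and Blass, Hrušák and Verner [2] proved (iv)⇔(v). Chodounský, Repovš and Zdomskyy [4] showed that (iii) is equivalent to the Menger covering property. Dobrinen and Todorcevic [5] proved (i)⇔(ii) for P-points.

The only proof of Theorem 1 that I know of is the one in [1]. Its harder direction starts with a P-point $U\ge_T\omega^\omega$ and has five stages:

1. Obtain $U\equiv_T\prod_{n<\omega}U$ from [5, Theorem 35].
2. Adapt the canonization theorem [5, Theorem 20] to obtain a continuous cofinal map $U\to\prod_{n<\omega}U$.
3. Extract finite approximations satisfying a four-clause definition, "canonically Tukey above".
4. Use these to construct a dominating real in the extension by $\mathbb M_U$.
5. Conclude from [2, 7] that $U$ is not a strong P-point.

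The other direction also passes through [2, 7].

**What is new.** Section 2 proves Theorem 1 without any of these stages. The main idea is to attach to an arbitrary monotone map $U\to\omega^\omega$ the compact set of points near which its $n$th coordinate is unbounded. The complements of these points belong to $U$, so (1) applies to them directly. The map never has to be made continuous. For the converse, we read the intervals $I_n$ off a single function that witnesses the failure of cofinality.

Section 3 adds the remaining conditions of Theorem 2, by short versions of arguments from [1, 2, 5, 7]. Neither section relies on a quoted result.

Taking closures to control an arbitrary monotone map is a familiar device in Tukey theory. For example, Feng and Gartside [6] use it to characterize Menger spaces through maps defined on their compact subsets.

## 2. Proof of Theorem 1

Call a map $A\mapsto f_A$ from $U$ to $\omega^\omega$ *monotone* if $B\subseteq A$ implies $f_B\ge f_A$. We use the standard reformulation:

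> $U\ge_T\omega^\omega$ if and only if some monotone map $U\to\omega^\omega$ has cofinal range.

Indeed, an order-preserving map with cofinal range sends cofinal sets to cofinal sets. Conversely, if $\varphi$ witnesses $U\ge_T\omega^\omega$, then $f_A(n)=\min\{\varphi(B)(n):B\in U,\ B\subseteq A\}$ is monotone. For each $g$, the set $\{B\in U:\varphi(B)\not\ge g\}$ is not cofinal, because its image is not. So some $A\in U$ has no subset in it, and then $f_A\ge g$.

We need one fact about P-points. It says that they are *basic* in the sense of Solecki and Todorcevic [9], and it appears in [5, Theorem 14]. Here is a short proof.

**Lemma.** *If $U$ is a P-point and $A_i\in U$ converge to $A\in U$, then some member of $U$ is contained in $A_i$ for infinitely many $i$.*

*Proof.* Take $B\subseteq A$ in $U$ such that every $F_i=B\setminus A_i$ is finite. By convergence, each integer lies in only finitely many $F_i$. So, after passing to a subsequence, the $F_i$ are pairwise disjoint. One of the disjoint sets $\bigcup_iF_{2i}$ and $\bigcup_iF_{2i+1}$ is not in $U$. Removing it from $B$ gives the required set. ∎

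### 2.1. A strong P-point is not Tukey above $\omega^\omega$

Let $U$ be a strong P-point, and suppose that $A\mapsto f_A$ is monotone with cofinal range. Taking closures in $\mathcal P(\omega)$, put
$$
\mathcal K_{n,m}=\overline{\{A\in U: f_A(n)\ge m\}},\qquad \mathcal K_n=\bigcap_m\mathcal K_{n,m}.
$$
Each $\mathcal K_n$ is a decreasing intersection of nonempty compact sets, so it is nonempty and compact.

We claim that $\mathcal K_n\cap U=\emptyset$. Otherwise there are sets $A_i\in U$ with $f_{A_i}(n)\ge i$ that converge to a member of $U$. The Lemma and monotonicity give $B\in U$ with $f_B(n)\ge i$ for infinitely many $i$, which is absurd.

Thus $\mathcal C_n=\{\omega\setminus K:K\in\mathcal K_n\}$ is a compact subset of $U$. Choose intervals $I_n$ satisfying (1). Since $I_n$ is finite,
$$
\mathcal O_n=\{A\subseteq\omega: A\cap I_n=K\cap I_n\text{ for some }K\in\mathcal K_n\}
$$
is an open set containing $\mathcal K_n$. By compactness, there is $g(n)$ with $\mathcal K_{n,g(n)}\subseteq\mathcal O_n$.

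Take $A\in U$ with $f_A\ge g$. For every $n$ we have $A\in\mathcal K_{n,g(n)}\subseteq\mathcal O_n$, so $A$ agrees on $I_n$ with some $K_n\in\mathcal K_n$. By (1),
$$
\omega\setminus A=\bigcup_n\big((\omega\setminus K_n)\cap I_n\big)\in U,
$$
a contradiction. ∎

### 2.2. An ultrafilter not Tukey above $\omega^\omega$ is a strong P-point

Let $\mathcal C_n\subseteq U$ be nonempty and compact. Then
$$
\mathcal D_n=\{X_0\cap\dots\cap X_n: X_i\in\mathcal C_i\text{ for } i\le n\}
$$
is a compact subset of $U$, being a continuous image of $\mathcal C_0\times\dots\times\mathcal C_n$. For $A\in U$ put
$$
h_A(n)=\max_{D\in\mathcal D_n}\min(A\cap D).
$$
The maximum exists because $D\mapsto\min(A\cap D)$ is locally constant on $\mathcal D_n$. The map $A\mapsto h_A$ is monotone. Since $U\not\ge_T\omega^\omega$, its range is not cofinal. That is, some $g\in\omega^\omega$ satisfies
$$
\forall A\in U\ \ \exists n\quad h_A(n)<g(n). \tag{2}
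$$

We deduce (1) from (2). Increasing $g$, assume that $0<g(0)<g(1)<\cdots$. Put $I_0=[0,g(0))$ and $I_{n+1}=[g(n),g(n+1))$. Let $X_n\in\mathcal C_n$ for all $n$, and let $X=\bigcup_n(X_n\cap I_n)$.

Given $A\in U$, (2) provides $n$ and a point $a\in A\cap X_0\cap\dots\cap X_n$ with $a<g(n)$. Then $a\in I_j$ for some $j\le n$, so $a\in X_j\cap I_j\subseteq X$. Thus $X$ meets every member of $U$, and hence $X\in U$. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

Let $U$ be nonprincipal. We recall the remaining definitions.

The *Fubini square* $U\cdot U$ consists of the sets $E\subseteq\omega\times\omega$ with $\{n:E_n\in U\}\in U$, where $E_n=\{m:(n,m)\in E\}$.

Conditions of $\mathbb M_U$ are pairs $(s,A)$, where $A\in U$ and $s\subseteq\min A$. A condition $(t,B)$ extends $(s,A)$ if $s\subseteq t\subseteq s\cup A$ and $B\subseteq A$. A function $d\in\omega^\omega$ in the extension is *dominating* if, for every ground-model $g$, we have $d(n)>g(n)$ for all large $n$.

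A family $Z$ of nonempty finite subsets of $\omega$ is *positive* if every $A\in U$ has a subset in $Z$. Since $U$ is nonprincipal, deleting finitely many members preserves positivity. Condition (v) says that every decreasing sequence of positive families $Z_n$ has a positive *pseudo-intersection*, meaning a positive $Z$ with every $Z\setminus Z_n$ finite.

Theorem 1 is (ii)⇔(iv). It remains to prove (ii)⇒(iii)⇒(v)⇒(iv) and (i)⇔(ii).

**(ii)⇒(iii).** Suppose that $\dot d$ is a name for an element of $\omega^\omega$ which some condition forces to be dominating. For a condition $q$, let $v_n(q)$ be the least $k$ such that some extension of $q$ forces $\dot d(n)=k$. Strengthening $q$ cannot decrease $v_n(q)$, so
$$
f_A(n)=\min A+\max_{s\subseteq n}v_n(s,A\setminus n)
$$
defines a monotone map.

Given $g$, choose $N$ and a condition $(s,A)$ forcing $\dot d(n)>g(n)$ for all $n\ge N$. Increase $N$ so that $s\subseteq N$. Then shrink $A$ so that $\min A\ge g(n)$ for all $n<N$. Now $f_A\ge g$: the first summand suffices for $n<N$, and the second for $n\ge N$. Hence $U\ge_T\omega^\omega$.

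**(iii)⇒(v).** Suppose that the decreasing positive families $Z_n$ have no positive pseudo-intersection. Let $R$ be the union of the first coordinates of the conditions in a generic filter. By genericity, $R\setminus A$ is finite for every $A\in U$.

For each $n$, any condition $(s,A)$ can be extended by adding to $s$ a member of $Z_n$ contained in $A\setminus n$. So in the extension we can choose $t_n\in Z_n$ with $t_n\subseteq R\setminus n$.

For a ground-model $g$, the family $\bigcup_n\{t\in Z_n:\max t\le g(n)\}$ is a pseudo-intersection of the $Z_n$. Hence some $A\in U$ has no subset in it. For all large $n$ we have $t_n\subseteq A$, and therefore $\max t_n>g(n)$. Thus $n\mapsto\max t_n$ is dominating.

**(v)⇒(iv).** Given nonempty compact $\mathcal C_n\subseteq U$, define $\mathcal D_n$ and $h_A$ as in §2.2. As shown there, it suffices to find $g$ satisfying (2).

Let $Z_n$ consist of the finite subsets of $\omega\setminus n$ that meet every member of $\mathcal D_n$. Each $Z_n$ is positive: for $A\in U$, the open sets $\{D:a\in D\}$ with $a\in A\setminus n$ cover $\mathcal D_n$, so finitely many of them do. The $Z_n$ decrease, because every member of $\mathcal D_n$ contains a member of $\mathcal D_{n+1}$. Their intersection is empty.

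Take a positive pseudo-intersection $Z\subseteq Z_0$. Choose $g(n)$ greater than $\max t$ for every $t$ in the finite family $Z\setminus Z_{n+1}$. Each $A\in U$ has a subset $t\in Z$, and $t\in Z_n\setminus Z_{n+1}$ for some $n$. Then $h_A(n)\le\max t<g(n)$, proving (2).

**(i)⇔(ii).** By Theorem 1, (ii) implies that $U$ is a P-point, so we may assume that it is one. Projection to the first coordinate witnesses $U\cdot U\ge_T U$. It therefore suffices to prove
$$
U\ge_T U\cdot U\iff U\ge_T\omega^\omega .
$$

For $E\in U\cdot U$, put $e_E(n)=\min\bigcup_{k\ge n}E_k$. This map is monotone. If $g$ is increasing, then $E=\{(k,m):m\ge g(k)\}$ belongs to $U\cdot U$ and $e_E=g$. So $U\cdot U\ge_T\omega^\omega$, which gives the forward implication.

Conversely, let $A\mapsto f_A$ be monotone with cofinal range in $\omega^\omega$. Then
$$
\Phi(A)=\{(n,m)\in A\times A: m\ge f_A(n)\}
$$
defines an order-preserving map $U\to U\cdot U$. Given $E\in U\cdot U$, the P-point property gives $B\in U$ with $B\subseteq\{n:E_n\in U\}$ and $B\setminus E_n$ finite for all $n\in B$. Choose $g$ with $B\setminus g(n)\subseteq E_n$ for all $n\in B$. By cofinality and monotonicity, there is $A\subseteq B$ in $U$ with $f_A\ge g$. Then $\Phi(A)\subseteq E$. So $\Phi$ has cofinal range, and $U\ge_T U\cdot U$. ∎
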